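\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Characterization of\\ Properly Robust Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proper robustness is a lexicographic refinement of the maxmin criterion. \citet{K} shows that it selects efficient mechanisms in screening and auction models, and a single, typically inefficient, mechanism in a public good model. This paper gives a short, self-contained proof of all three characterizations. Comparing two mechanisms at the first belief that reaches a profile where their payoffs differ shows that all properly robust mechanisms have the same payoffs. One calculation per model then gives both necessity and sufficiency. The proof does not use leximin optimality, admissibility, mixtures of mechanisms, or symmetrization.
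\end{abstract}

\section{Introduction}

A designer who cares only about her worst case is often indifferent among many mechanisms. A seller whose worst customer is the one with the lowest valuation, for instance, receives little guidance on what to offer anyone else. \citet{K} resolves this indifference by giving the designer an ordered list of beliefs in which less profitable type profiles come first. A mechanism that is optimal against such a list is called \emph{properly robust}.

The main result of that paper identifies the properly robust mechanisms in three models (its Propositions 7, 10 and 13). In screening, only the efficient mechanism with maximal prices survives. In auctions, the survivors are the efficient mechanisms with maximal prices that break ties uniformly below the highest possible value. For a public good, one explicit mechanism survives, and in large economies it rarely provides the good unless almost everyone has a high value (its Proposition 14).

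The original proof has several layers. It shows that proper robustness implies leximin optimality, and then averages pairs of mechanisms to show that leximin payoffs are unique. For auctions, it builds an indexed list of $1+(N-1)(2I-1)$ beliefs for $I$ bidders and $N$ values, and verifies optimality by a double count. For the public good, it draws on the analysis of two weaker criteria, proves anonymity, solves a linear program for necessity, and gives a separate argument for sufficiency.

This paper proves the same statements, under the same assumptions, from three observations. First, uniqueness of properly robust payoffs follows in a few lines from the definition. It is therefore enough to verify one candidate and read off the cases of equality. Second, the profiles of an auction split into \emph{stars}, one for each profile with a tie at the top. Each star can be treated alone, by the same step as in screening. Third, in the public good model a single weighted sum of profits telescopes for every mechanism, anonymous or not. This sum both verifies the candidate and rules out its rivals.

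Section \ref{sec_model} gives the definitions and the uniqueness result. Sections \ref{sec_screen}--\ref{sec_pub} state the characterizations, and Section \ref{sec_disc} records what is owed to earlier work. Appendix \ref{app} contains the proofs, which rely on no outside result.

\section{Modeling framework}\label{sec_model}

The definitions and models are those of \citet{K}. A principal chooses a mechanism $m$ from a set $\mathcal M$ and earns $v(m,\theta)\in\mathbb R$ at the type profile $\theta$, which lies in a finite set $\Theta$.\footnote{The principal may also randomize over mechanisms. In each application, the average of such a lottery is a mechanism with the same payoffs, and, as in \citet{K}, the two are identified. Proposition \ref{unique} places no condition on $\mathcal M$, so it also applies to a set of lotteries.}

\subsection{Lexicographic expected utility}

A \textbf{lexicographic probability system (LPS)} is a finite list $\mu=(\mu_1,\dots,\mu_K)$ of probability measures on $\Theta$ \citep{BBDa}. The mechanism $m$ is \textbf{$\mu$-optimal} if, for each $m'\in\mathcal M$, the first belief under which their expected payoffs differ, if there is one, favors $m$. The LPS has \textbf{full support} if every profile receives positive probability from some belief. In that case the \textbf{rank} of $\theta$ is $r(\theta):=\min\{k:\mu_k(\theta)>0\}$.

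\subsection{Properly robust mechanisms}

\begin{definition}
A full support LPS is \textbf{strongly adversarial} for $m$ if $r(\theta)\le r(\theta')$ implies $v(m,\theta)\le v(m,\theta')$. The mechanism $m$ is \textbf{properly robust} if it is $\mu$-optimal for some such LPS $\mu$.
\end{definition}

Different mechanisms may be justified by different beliefs. Their payoffs, however, cannot differ.

\begin{proposition}[Uniqueness of payoffs]\label{unique}
Let $m^*$ be properly robust. Then $m$ is properly robust if and only if $v(m,\theta)=v(m^*,\theta)$ for all $\theta\in\Theta$.
\end{proposition}

\subsection{Surplus and rents}\label{sec_rents}

The applications share the following structure. Each of $I$ agents has a type $\theta^i$ among the numbers $\theta_1<\dots<\theta_N$, and $\Theta$ is the set of all profiles. An agent of type $t$ who receives $q\ge0$ and pays $p$ has utility $u(q,t)-p$, where $u(0,t)=0$ and $u$ has strictly increasing differences. Lotteries are evaluated by expectation.

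A mechanism $m=(Q,P)$ gives agent $i$ the allocation $Q^i(\theta)$ and charges him $P^i(\theta)$. His \textbf{rent} is $R^i(\theta):=u(Q^i(\theta),\theta^i)-P^i(\theta)$. The set $\mathcal M$ consists of the mechanisms with feasible allocations in which truth-telling is a dominant strategy and all rents are nonnegative. The principal earns the payments less any production cost. Thus
\begin{equation}\label{account}
v(m,\theta)=W(\theta)-\sum_i R^i(\theta),
\end{equation}
where the \textbf{surplus} $W(\theta)$ is $\sum_i u(Q^i(\theta),\theta^i)$ less that cost.

Fix the other agents' types and drop them from the notation. Every mechanism in $\mathcal M$ satisfies
\begin{equation}\label{down}
R^i(\theta_1)\ge0
\qquad\text{and}\qquad
R^i(\theta_n)\ge u(Q^i(\theta_{n-1}),\theta_n)-P^i(\theta_{n-1})\quad\text{for } n\ge2.
\end{equation}
Transfers are \textbf{maximal} if all of these constraints bind, that is, if
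\begin{equation}\label{max}
P^i(\theta_n)=u(Q^i(\theta_1),\theta_1)+\sum_{j=2}^n\bigl[u(Q^i(\theta_j),\theta_j)-u(Q^i(\theta_{j-1}),\theta_j)\bigr]\quad\text{for all }n.
\end{equation}

As usual, maximal transfers implement any rule under which each agent's allocations $x_n=Q^i(\theta_n)$ are numbers with $x_1\le\dots\le x_N$. Indeed, the gain to type $t$ from reporting $\theta_n$ rather than $\theta_{n-1}$ is
\[
[u(x_n,t)-u(x_{n-1},t)]-[u(x_n,\theta_n)-u(x_{n-1},\theta_n)].
\]
This is nonnegative if $\theta_n\le t$ and nonpositive otherwise, so the truth is optimal. Rents are nonnegative because reporting $\theta_1$ already gives $u(x_1,t)-u(x_1,\theta_1)\ge0$.

\section{Screening}\label{sec_screen}

\subsection{Environment}

As in \citet{MR}, there is one buyer. The seller assigns each type a lottery over qualities in a set $\mathcal Q\subseteq\mathbb R_+$ containing zero, and quality $q$ costs her $c(q)$. A lottery is feasible if $c$ and each $u(\cdot,\theta_n)$ have finite expectations under it. For each $n$, the surplus $s(q,\theta_n):=u(q,\theta_n)-c(q)$ is assumed to have a unique maximizer $q_n^*\in\mathcal Q$. The \textbf{efficient and maximal} mechanism gives type $\theta_n$ the quality $q_n^*$ with certainty and uses maximal transfers.

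\subsection{Properly robust mechanisms}

\begin{proposition}[Screening]\label{screen}
A mechanism is properly robust exactly when it is the efficient and maximal one.
\end{proposition}

At the lowest type that a rival mechanism treats differently, it can neither create more surplus nor leave less rent. It therefore earns less there.

\section{Auction design}\label{sec_auction}

\subsection{Environment}

As in \citet{M81}, one good is for sale, at no cost to the auctioneer. There are $I\ge2$ bidders and $N\ge2$ strictly positive values. Bidder $i$ wins with probability $Q^i(\theta)\geq 0$, where $\sum_iQ^i(\theta)\le1$, and $u(q,t)=qt$. The allocation is \textbf{efficient at $\theta$} if the good goes with probability one to bidders of highest value. Hence $W(\theta)\le\max(\theta)$, with equality exactly when the allocation is efficient at $\theta$. A mechanism is \textbf{efficient and maximal} if it is efficient at every profile and has maximal transfers.

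\subsection{Properly robust mechanisms}\label{sec_stars}

\begin{proposition}[Auction]\label{auction}
The properly robust mechanisms are exactly the efficient and maximal mechanisms in which, at every profile with $\max(\theta)<\theta_N$, all bidders of highest value win with the same probability.
\end{proposition}

The proof uses the following partition. Call a profile $\tau$ \textbf{tied} if its highest value, say $\theta_k$, is held by a set $T$ of at least two bidders. For $i\in T$ and $k\le n\le N$, let $\tau[i,n]$ be the profile obtained by changing bidder $i$'s value to $\theta_n$. These profiles form the \textbf{star} of $\tau$, and its \textbf{ring $n$} is $\{\tau[i,n]:i\in T\}$. Ring $k$ contains only $\tau$.

The stars partition $\Theta$. A tied profile lies only in its own star. Any other profile lies only in the star of the profile obtained by lowering its highest value to the second-highest.

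\begin{example}
With two bidders and values $1,2,3$, there are three stars:
\[
\begin{array}{c|ccc}
\tau&\text{ring }1&\text{ring }2&\text{ring }3\\ \hline
(1,1)&(1,1)&(2,1),\ (1,2)&(3,1),\ (1,3)\\
(2,2)&&(2,2)&(3,2),\ (2,3)\\
(3,3)&&&(3,3)
\end{array}
\]
If bidder 1 wins the tie at $(1,1)$ with probability $a$, an efficient and maximal mechanism earns $2-a$ at $(2,1)$ and $1+a$ at $(1,2)$. The ring average does not depend on $a$, but the two revenues are equal only if $a=1/2$. The tie at $(3,3)$ has no ring above it, which is why it may be broken freely.
\end{example}

\section{Public good provision}\label{sec_pub}

\subsection{Environment}

Each agent in $\mathcal I=\{1,\dots,I\}$, where $I\ge2$, has value $\theta_\ell$ or $\theta_h>\theta_\ell$, and $u(q,t)=qt$. The low value may be negative. A firm supplies the good to all agents with a common probability $Q(\theta)$. Production costs $\gamma I$, where $\theta_\ell<\gamma<\theta_h$.

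Identify a profile with its set $A\subseteq\mathcal I$ of high-value agents. Put $d:=\theta_h-\theta_\ell$ and $\rho:=(\gamma-\theta_\ell)/d\in(0,1)$. Then
\[
W(A)=S_{|A|}\,Q(A),\qquad\text{where}\qquad S_k:=d(k-\rho I).
\]
Let $k^*\in\{1,\dots,I\}$ be the least $k$ with $S_k>0$.

\subsection{Properly robust mechanisms}

\begin{proposition}[Public good]\label{public}
Exactly one mechanism is properly robust. It has maximal transfers and the allocation rule $Q^*(A)=q_{|A|}/q_I$, where $q_k:=0$ for $k<k^*$ and
\[
q_k:=\sum_{n=k^*}^{k}\frac1{S_n}\prod_{j=n+1}^{k}\frac{jd}{S_j}\qquad\text{for }k^*\le k\le I.
\]
\end{proposition}

Empty products equal one. The formula is the solution of the recursion
\begin{equation}\label{rec}
S_kq_k-kd\,q_{k-1}=1\qquad\text{for }k^*\le k\le I,
\end{equation}
which equalizes profit across the profiles where production creates positive surplus.

\subsection{Asymptotic inefficiency}

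Hold $\theta_\ell$, $\theta_h$ and $\gamma$ fixed. For $x\in[0,1]$, let $f^I(x):=q_{\lfloor xI\rfloor}/q_I$ be the probability of provision when $\lfloor xI\rfloor$ of the $I$ agents have the high value.

\begin{proposition}[Public good in large economies]\label{large}
For every $I$, $f^I(1)=1$ and, for every $\varepsilon\in(0,1)$,
\[
\sup_{0\le x\le1-\varepsilon}f^I(x)\le(1-\rho)^{\varepsilon I}.
\]
In particular, $f^I(x)\to0$ as $I\to\infty$ for every $x<1$.
\end{proposition}

\section{Discussion and related literature}\label{sec_disc}

Propositions \ref{screen}--\ref{large} are due to \citet{K}, and the contribution here is their proof. Several ingredients also come from that paper. The screening LPS is the same. The public good weights on profiles with positive surplus are proportional to its second belief, which it applies after reducing to anonymous mechanisms. The rings refine the supports of its auction beliefs, and its double count likewise uses the fact that the winning probabilities in a tie sum to one. Working in one star at a time removes both that count and the need to determine how revenues in different stars compare. The results of that paper on robust and perfectly robust mechanisms are neither used nor reproved.

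\citet{K} obtains the conclusion of Proposition \ref{unique} in the applications from the uniqueness of leximin payoffs on a convex set. The proof here instead compares two payoff vectors by their minima over the coordinates where they differ. This comparison is not new. It is the protective criterion studied by \citet{BJ}, also known as the discrimin order \citep[see][]{FP}. The closest precedent is \citet{FBM}, who show that in matrix games protective equilibria coincide with the proper equilibria of \citet{M78}. Related descriptions of proper equilibria are given by \citet{BBDb}, in terms of LPSs, and by \citet{PT}, in terms of the nucleolus of a matrix game. Inequality \eqref{protect} below is the step from proper to protective, taken directly from the LPS definition for an arbitrary set of mechanisms.

\appendix

\section{Proofs}\label{app}

\subsection{Proof of Proposition \ref{unique}}

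Proper robustness depends on a mechanism only through its payoffs, so equal payoffs suffice.

Conversely, suppose that $D:=\{\theta:v(m,\theta)\ne v(m^*,\theta)\}$ is nonempty. Let $\mu$ be an LPS that makes $m^*$ properly robust, and let $k$ be the least rank of a profile in $D$. Earlier beliefs put no weight on $D$, so $\mu$-optimality gives
\[
\sum_{\theta\in D}\mu_k(\theta)\bigl[v(m,\theta)-v(m^*,\theta)\bigr]\le0.
\]
Some term is nonzero, so some term is negative. The profile in that term has rank $k$. Since $\mu$ is strongly adversarial, it minimizes $v(m^*,\cdot)$ on $D$. Hence
\begin{equation}\label{protect}
\min_{\theta\in D}v(m,\theta)<\min_{\theta\in D}v(m^*,\theta).
\end{equation}
If $m$ were also properly robust, exchanging the two mechanisms would give the reverse inequality on the same set $D$, a contradiction. \qed

\subsection{Proof of Proposition \ref{screen}}

Let $m^*$ be the efficient and maximal mechanism. If $q_n^*<q_{n-1}^*$, strictly increasing differences would give $s(q_{n-1}^*,\theta_n)>s(q_n^*,\theta_n)$. So the efficient qualities are nondecreasing, and $m^*\in\mathcal M$ by Section \ref{sec_rents}. By \eqref{max},
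\[
v(m^*,\theta_n)-v(m^*,\theta_{n-1})=s(q_n^*,\theta_n)-s(q_{n-1}^*,\theta_n)\ge0.
\]
The list $\mu$ of point masses on $\theta_1,\dots,\theta_N$ therefore has full support and is strongly adversarial for $m^*$.

Take $m\ne m^*$ in $\mathcal M$, and let $\theta_n$ be the lowest type whose lottery or price differs between them. The lower bound \eqref{down} on this type's rent is the same for both mechanisms, and $m^*$ attains it. So at $\theta_n$ the mechanism $m$ leaves at least as much rent as $m^*$, and it creates no more surplus. One of these comparisons is strict, since equal surplus forces quality $q_n^*$ with certainty, and equal rent then forces the same price. By \eqref{account}, $v(m,\theta_n)<v(m^*,\theta_n)$.

Thus $m^*$ is $\mu$-optimal, and no other mechanism has its payoffs. Proposition \ref{unique} completes the proof. \qed

\subsection{Proof of Proposition \ref{auction}}

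\paragraph{Efficient and maximal mechanisms.}
Fix a star, with $\tau$, $T$ and $k$ as in Section \ref{sec_stars}. Given a mechanism, and if $k<N$, put
\[
p_i:=\theta_{k+1}-(\theta_{k+1}-\theta_k)Q^i(\tau)\qquad\text{for }i\in T.
\]
Attach one condition to each ring:
\begin{itemize}
\item[$(C_k)$] At $\tau$, the allocation is efficient and all rents are zero.
\item[$(C_n)$] For $n>k$: at each $\tau[i,n]$, bidder $i$ wins with certainty and pays $p_i$, and the other bidders pay nothing.
\end{itemize}
Under an efficient rule, a bidder who is not the sole highest would lose with any lower report, so \eqref{max} leaves him no rent. At $\tau[i,n]$ with $n>k$, \eqref{max} charges the winner $\theta_kQ^i(\tau)+\theta_{k+1}(1-Q^i(\tau))=p_i$. The conditions, taken over all stars, therefore say exactly that the mechanism is efficient and maximal. Every such mechanism lies in $\mathcal M$ by Section \ref{sec_rents}, because an efficient rule is nondecreasing in each bidder's own value.

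Let $m^*$ be the one that breaks all ties uniformly. It earns $\theta_k$ at $\tau$, and at every other profile of the star it earns
\[
\bar p:=\theta_{k+1}-(\theta_{k+1}-\theta_k)/|T|>\theta_k.
\]

\paragraph{Comparison on one star.}
\emph{Claim. If $m\in\mathcal M$ satisfies $(C_j)$ for $k\le j<n$, then its average revenue on ring $n$ is at most that of $m^*$, and equality implies $(C_n)$.}

For $n=k$ this is immediate from \eqref{account}. Let $n>k$. By $(C_{n-1})$, bidder $i$ can secure $\theta_n-p_i$ at $\tau[i,n]$ by reporting $\theta_{n-1}$. (For $n=k+1$ this report yields $(\theta_{k+1}-\theta_k)Q^i(\tau)$, which is the same number.) Hence \eqref{account} gives
\[
v(m,\tau[i,n])\le\theta_n-(\theta_n-p_i)=p_i.
\]
Equality requires that $i$ win with certainty, that his rent be $\theta_n-p_i$, and that all other rents be zero. Equality for all $i\in T$ thus implies $(C_n)$. Finally, $(C_k)$ gives $\sum_{i\in T}Q^i(\tau)=1$, so the $p_i$ average to $\bar p$. This proves the claim.

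By induction on $n$, every $m\in\mathcal M$ satisfies the following on each star:
\begin{itemize}
\item[$(*)$] The first ring on which the average revenues of $m$ and $m^*$ differ favors $m^*$. If there is no such ring, then $m$ satisfies all of $(C_k),\dots,(C_N)$.
\end{itemize}

\paragraph{Conclusion.}
List the rings of all stars in increasing order of the revenue of $m^*$, putting smaller $n$ first when revenues are equal. Let $\mu$ be the corresponding list of uniform distributions. The rings partition $\Theta$ and the revenue of $m^*$ is constant on each, so $\mu$ has full support and is strongly adversarial for $m^*$. The rings of each star appear in their natural order. So the first belief under which a mechanism's expected revenue differs from that of $m^*$ is also the first in its own star, and it favors $m^*$ by $(*)$. Hence $m^*$ is properly robust.

By Proposition \ref{unique}, the properly robust mechanisms are those with the revenues of $m^*$. By $(*)$, they are all efficient and maximal. An efficient and maximal mechanism earns $\theta_k$ at $\tau$ and $p_i$ at $\tau[i,n]$ for $n>k$. It therefore has the revenues of $m^*$ if and only if $p_i=\bar p$, that is, $Q^i(\tau)=1/|T|$, for every star with $k<N$ and every $i\in T$. \qed

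\subsection{Proof of Proposition \ref{public}}

\paragraph{The candidate.}
By \eqref{down}, $R^i(A)\ge0$ for $i\notin A$, and $R^i(A)\ge R^i(A\setminus\{i\})+d\,Q(A\setminus\{i\})$ for $i\in A$. So \eqref{account} gives, for every $m\in\mathcal M$,
\begin{equation}\label{pub}
v(m,A)\le S_{|A|}Q(A)-d\sum_{i\in A}Q(A\setminus\{i\}),
\end{equation}
with equality at every $A$ if and only if transfers are maximal.

Let $m^*$ be the mechanism in the statement. Since $S_k\le(1-\rho)kd$, the recursion \eqref{rec} gives
\begin{equation}\label{ratio}
0\le q_{k-1}\le(1-\rho)q_k\qquad\text{for }1\le k\le I,
\end{equation}
the cases $k<k^*$ being trivial. Thus $Q^*$ is nondecreasing with values in $[0,1]$, and $m^*\in\mathcal M$ by Section \ref{sec_rents}. By \eqref{rec} and equality in \eqref{pub}, $m^*$ earns $0$ when $|A|<k^*$ and $1/q_I>0$ otherwise.

\paragraph{A weighted sum.}
Define positive weights by $w_I:=1$ and, working downward,
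\[
w_k:=(I-k)d\,w_{k+1}/S_k\quad\text{for }k^*\le k<I,
\qquad
w_k:=1\quad\text{for }k<k^*.
\]
Multiply \eqref{pub} by $w_{|A|}$ and sum over all $A$. A set $B$ of size $k<I$ has $I-k$ supersets of size $k+1$, so the coefficient of $Q(B)$ on the right is
\[
w_kS_k-(I-k)d\,w_{k+1}.
\]
This is zero if $k\ge k^*$, and negative if $k<k^*$ because then $S_k\le0$. The coefficient of $Q(\mathcal I)$ is $S_I>0$. Therefore
\begin{equation}\label{sum}
\sum_Aw_{|A|}\,v(m,A)\le S_I,
\end{equation}
with equality if and only if transfers are maximal, $Q(\mathcal I)=1$, and $Q(B)=0$ whenever $|B|<k^*$. In particular, $m^*$ attains equality.

\paragraph{Conclusion.}
Let $\mu_1$ be uniform on $\{A:|A|<k^*\}$, and let $\mu_2(A)$ be proportional to $w_{|A|}$. This LPS has full support. It is strongly adversarial for $m^*$, which earns $0$ at rank one and $1/q_I$ at rank two. The mechanism $m^*$ maximizes expected profit under $\mu_1$, since the right side of \eqref{pub} is nonpositive on its support. It does so under $\mu_2$ by \eqref{sum}. Hence $m^*$ is properly robust.

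By Proposition \ref{unique}, any properly robust $m$ has the same payoffs, and so attains equality in \eqref{sum}. Its transfers are then maximal, $Q(A)=0$ for $|A|<k^*$, and \eqref{pub} becomes
\[
S_{|A|}Q(A)=\frac1{q_I}+d\sum_{i\in A}Q(A\setminus\{i\})\qquad\text{for }|A|\ge k^*.
\]
These equations determine $Q$ by induction on $|A|$, and $Q^*$ satisfies them. So $m=m^*$. \qed

\subsection{Proof of Proposition \ref{large}}

By definition $f^I(1)=1$. Iterating \eqref{ratio} gives $q_k/q_I\le(1-\rho)^{I-k}$, and $I-\lfloor xI\rfloor\ge\varepsilon I$ whenever $x\le1-\varepsilon$. \qed

\begin{thebibliography}{99}

\bibitem[Barber\`a and Jackson(1988)]{BJ}
Barber\`a, S. and M. Jackson (1988). Maximin, leximin, and the protective criterion: Characterizations and comparisons. \emph{Journal of Economic Theory} 46, 34--44.

\bibitem[Blume et~al.(1991a)]{BBDa}
Blume, L., A. Brandenburger, and E. Dekel (1991a). Lexicographic probabilities and choice under uncertainty. \emph{Econometrica} 59, 61--79.

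\bibitem[Blume et~al.(1991b)]{BBDb}
Blume, L., A. Brandenburger, and E. Dekel (1991b). Lexicographic probabilities and equilibrium refinements. \emph{Econometrica} 59, 81--98.

\bibitem[Fiestras-Janeiro et~al.(1998)]{FBM}
Fiestras-Janeiro, G., P. Borm, and F. van Megen (1998). Protective and prudent behaviour in games. \emph{Journal of Economic Theory} 78, 167--175.

\bibitem[Fortemps and Pirlot(2004)]{FP}
Fortemps, P. and M. Pirlot (2004). Conjoint axiomatization of Min, DiscriMin and LexiMin. \emph{Fuzzy Sets and Systems} 148, 211--229.

\bibitem[Kambhampati(2026)]{K}
Kambhampati, A. (2026). Lexicographic robustness and the efficiency of optimal mechanisms. arXiv:2604.06105.

\bibitem[Mussa and Rosen(1978)]{MR}
Mussa, M. and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18, 301--317.

\bibitem[Myerson(1978)]{M78}
Myerson, R. B. (1978). Refinements of the Nash equilibrium concept. \emph{International Journal of Game Theory} 7, 73--80.

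\bibitem[Myerson(1981)]{M81}
Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Potters and Tijs(1992)]{PT}
Potters, J. A. M. and S. H. Tijs (1992). The nucleolus of a matrix game and other nucleoli. \emph{Mathematics of Operations Research} 17, 164--174.

\end{thebibliography}

\end{document}
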